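# Indefinite Hermitian Products and Graded Unitarity of Vertex Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $(2,2m+1)$ Virasoro minimal models, the simple affine vertex algebras of $\mathfrak{sl}_2$ at boundary admissible level, and those of Deligne's exceptional series at level $-h^\vee/6-1$ are graded unitary, as predicted by four-dimensional superconformal field theory. The proof rests on a Gram–Schmidt recurrence for an indefinite hermitian product, whose signs are fixed by a commutator identity.

## 1 Introduction

A vertex operator algebra $V=\bigoplus_{N\ge0}V[N]$, with vacuum $\mathbf 1$, conformal vector $\omega$, an antilinear involution and the associated invariant hermitian product $(\ ,\ )$, is called *graded unitary* [4] if it has an increasing filtration $F$ by graded subspaces, stable under the involution, such that

- **(I)** $F_{-1}=0$, $F_0=\mathbb C\mathbf 1$, $\omega\in F_1$ and $V[N]\subset F_N$;
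- **(II)** for $a\in F_p$ and $b\in F_q$, the product $a_{(n)}b$ lies in $F_{p+q}$, and in $F_{p+q-1}$ if $n\ge0$;
- **(III)** there is an orthogonal decomposition $V=\bigoplus_pV^p$ with $F_p=\bigoplus_{q\le p}V^q$ and
$$(-1)^p(v,v)>0\qquad\text{for all non-zero } v\in V^p .$$

We have specialized the definition to even algebras with integral weights and $R$-charges and no $U(1)_r$-charge. We call $N$ the energy and $p$ the degree. A grading or filtration as in (III) will be called *alternating*.

The notion comes from physics. Beem, Lemos, Liendo, Peelaers, Rastelli and van Rees [8] attached a vertex algebra to each four-dimensional $\mathcal N=2$ superconformal field theory. Its hermitian product is indefinite, and (III) expresses the unitarity of the four-dimensional theory. The basic interacting examples [8, 9, 11] are:

- the simple Virasoro algebras $\mathrm{Vir}_m$ of central charge $1-3(2m-1)^2/(2m+1)$;
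- the simple affine algebras of $\mathfrak{sl}_2$ at the boundary admissible levels $-2+2/(2m+1)$;
- the simple affine algebras of types $A_2,D_4,E_6,E_7,E_8$ at level $-h^\vee/6-1$.

The first two families belong to Argyres–Douglas theories and the algebras of type $E$ to Minahan–Nemeschansky theories. All of them are therefore expected to be graded unitary. Candidates for the filtrations were proposed in [9, 22].

Arabi Ardehali, Beem, Lemos and Rastelli [4] derived necessary conditions from Kac determinants. Under natural assumptions on the filtration, only the above central charges can occur for the Virasoro algebra, and only boundary admissible levels for $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$. Beem and Garner [7] showed that graded unitarity passes to semi-infinite cohomology, which covers gauge theories built from free fields. To our knowledge, it has not been proved for any of the Argyres–Douglas or Minahan–Nemeschansky algebras above. The difficulty is that (III) concerns the Gram matrices of all the spaces $F_p\cap V[N]$, while the Kac determinant only sees $V[N]$.

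The same difficulty appears in the work of Felder and Hoppe [15] on orthogonal polynomials with complex densities. Their product is indefinite, and for the cubic potential the square norms alternate in sign. After the signs are reversed, multiplication by $z$ splits into homogeneous parts, and the canonical commutation relation becomes an equation for the commutators of these parts with their adjoints. This equation is then used to show that no norm can vanish.

In this paper we apply their idea to vertex algebras and prove graded unitarity for all the algebras listed, and also for $G_2$ and $F_4$ at level $-h^\vee/6-1$ (Theorems 3.4, 4.4 and 5.2). For the Virasoro algebra and for $\mathfrak{sl}_2$ this is the converse of the result of [4]. The currents take the place of multiplication by $z$, and the Laplacian formula of Kostant and Garland [17, 19] takes the place of the commutation relation. Where [15] varies a parameter, we use induction on the energy.

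The signs in (III) are also those conjectured by Schmid and Vilonen [21] for Hodge filtrations on representations of finite-dimensional Lie algebras. They report a verification for Verma modules; see also [12]. This analogy guided us, but we do not use Hodge modules.

In Section 2, we construct an alternating filtration on every simple affine vertex algebra of real non-critical level. In Section 3, we identify it for $\mathfrak{sl}_2$ at boundary admissible level and compute its character. Section 4 treats the exceptional series. In Section 5, we pass to the Virasoro algebra by a coset construction, and in Section 6 we list what remains open.

## 2 Affine vertex algebras

Let $\mathfrak g$ be a simple Lie algebra with highest root $\theta$, dual Coxeter number $h^\vee$ and invariant form normalized by $(\theta|\theta)=2$. Choose an orthonormal basis $J^a$ such that the $\mathrm iJ^a$ span a compact real form. Repeated upper indices are summed. At level $k\in\mathbb R$,
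$$[J^a_m,J^b_n]=\mathrm if^{abc}J^c_{m+n}+km\,\delta^{ab}\delta_{m+n,0},\qquad f^{abc}f^{abd}=2h^\vee\delta^{cd},$$
with $f^{abc}$ real and totally antisymmetric. We assume that $\kappa=k+h^\vee\neq0$.

Let $V=V_k$ be the simple affine vertex algebra. It has a non-degenerate hermitian product with $(\mathbf 1,\mathbf 1)=1$ and $(J^a_n)^*=J^a_{-n}$. The conformal vector is $\omega=\frac1{2\kappa}J^a_{-1}J^a_{-1}\mathbf 1$, so that
$$\sum_{n>0}J^a_{-n}J^a_n=\kappa L_0-\tfrac12J^a_0J^a_0. \tag{2.1}$$
For a graded $\mathfrak g$-module $E$, let $E[N,\mu]$ be the isotypic component of highest weight $\mu$ in energy $N$. With $\rho$ the Weyl vector, set
$$\epsilon(N,\mu)=\tfrac12(\mu|\mu+2\rho)-\kappa N .$$

Given an alternating grading, we obtain a positive definite product by reversing the sign in odd degrees. We write $X^\dagger$ for adjoints with respect to it. Thus $X^*=(-1)^rX^\dagger$ if $X$ has degree $r$.

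### 2.1 A commutator identity

Give $\mathfrak n=t^{-1}\mathfrak g[t^{-1}]$ the *negative* definite product $(J^a_{-m},J^b_{-n})=-\delta^{ab}\delta_{mn}$. The spaces $C_i=\Lambda^i\mathfrak n\otimes V$ inherit non-degenerate products. They form a complex $C_2\to C_1\to C_0$ with
$$\partial(X\otimes v)=Xv,\qquad \partial(X\wedge Y\otimes v)=Y\otimes Xv-X\otimes Yv+[X,Y]\otimes v .$$
The next formula is due to Kostant and Garland [17, 19]. We check it because it is usually stated for integrable modules.

**Lemma 2.1.** *On $C_1[N,\mu]$ we have $\partial^*\partial+\partial\partial^*=\epsilon(N,\mu)$.*

*Proof.* We have $\partial^*v=-\sum_{m>0}J^a_{-m}\otimes J^a_mv$ for $v\in C_0$. For $y=\sum_{m>0}J^a_{-m}\otimes y^a_m$, the coefficient of $J^b_{-n}\wedge J^a_{-m}$ in $-\partial^*y$ is
$$J^b_ny^a_m-J^a_my^b_n-\mathrm if^{bac}y^c_{m+n}.$$
Hence the coefficient of $J^a_{-m}$ in $-(\partial^*\partial+\partial\partial^*)y$ is
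$$\sum_{n>0}\Bigl(J^b_{-n}J^b_ny^a_m+[J^a_m,J^b_{-n}]y^b_n-\mathrm if^{abc}J^c_{-n}y^b_{m+n}\Bigr)-\sum_{0<n<m}\mathrm if^{abc}J^c_{m-n}y^b_n+(m-1)h^\vee y^a_m .$$
The commutators with $n\ne m$ cancel the two sums containing $f^{abc}$. By (2.1), what is left is
$$\kappa Ny^a_m-\bigl(h^\vee+\tfrac12J^b_0J^b_0\bigr)y^a_m+\mathrm if^{abc}J^c_0y^b_m .$$
This is $\kappa N$ minus one half of the Casimir operator of $\mathfrak g$ on $\mathfrak g\otimes V$, applied to $y$. ∎

### 2.2 Recurrence for the orthogonal decomposition

The following lemma is the step of the recurrence.

**Lemma 2.2.** *Let $C_2\to C_1\to C_0$ be a complex of finite-dimensional spaces with non-degenerate hermitian products. Assume that $\partial C_1=C_0$ and that $\partial^*\partial+\partial\partial^*=\epsilon\in\mathbb R$ on $C_1$. Assume also that $C_1$ and $C_2$ have alternating gradings for which $\partial\colon C_2\to C_1$ is a sum $A+B$ of maps of degrees $0$ and $-1$.*

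*Then $C_0$ has an alternating grading with $\partial C_1^p\subset C_0^p\oplus C_0^{p-1}$ and*
$$C_0^{\le p}=\partial C_1^{\le p}\quad\text{if }\epsilon\ge0,\qquad C_0^{\ge p}=\partial C_1^{\ge p+1}\quad\text{if }\epsilon<0 .$$

*Proof.* For $y,y'\in C_1$,
$$(\partial y,\partial y')=\epsilon\,(y,y')-(\partial^*y,\partial^*y'). \tag{2.2}$$
Since $\partial^*C_1^p\subset C_2^p\oplus C_2^{p+1}$, it follows that
$$\partial C_1^p\perp\partial C_1^q\qquad\text{for }|p-q|\ge2. \tag{2.3}$$

Suppose that $\epsilon\ge0$. Put $K^p=C_1^p\cap\ker A^*$ and $C_0^p=\partial K^p$. Then $\partial^*K^p\subset C_2^{p+1}$. By (2.2), the $C_0^p$ are mutually orthogonal and $(-1)^p(\ ,\ )$ is positive semidefinite on $C_0^p$. Moreover, $C_1^p=K^p\oplus AC_2^p$ and $\partial A=-\partial B$. Thus $\partial C_1^p\subset C_0^p+\partial C_1^{p-1}$, and induction on $p$ gives
$$\partial C_1^{\le p}=\sum_{q\le p}C_0^q .$$

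Suppose that $\epsilon<0$. Put $K^p=C_1^{p+1}\cap\ker B^*$ and $C_0^p=\partial K^p$. Again $\partial^*K^p\subset C_2^{p+1}$, and (2.2) gives the same orthogonality and the same signs. Now $C_1^{p+1}=K^p\oplus BC_2^{p+2}$, and descending induction gives
$$\partial C_1^{\ge p+1}=\sum_{q\ge p}C_0^q .$$

In both cases the $C_0^p$ span $C_0$. A null vector of $C_0^p$ is orthogonal to $C_0^p$ by semidefiniteness, hence to all of $C_0$, so it vanishes. The $C_0^p$ therefore form an alternating grading. The inclusion $\partial C_1^p\subset C_0^p\oplus C_0^{p-1}$ follows from the displayed equalities and (2.3). ∎

**Theorem 2.3.** *The space $V$ has a $\mathfrak g$-invariant alternating grading $V=\bigoplus_{p\ge0}V^p$, compatible with the energy, such that $\mathbf 1\in V^0$ and*
$$J^a_{-n}V^p\subset V^p\oplus V^{p+1},\qquad J^a_nV^p\subset V^p\oplus V^{p-1}\qquad(n>0). \tag{2.4}$$
*Its filtration $F$ obeys the following recurrence for $v\in V[N,\mu]$ with $N>0$.*

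1. *If $\epsilon(N,\mu)\ge0$, then $v\in F_p$ if and only if $v\in\mathfrak nF_{p-1}$.*
2. *If $\epsilon(N,\mu)<0$, then $v\in F_p$ if and only if $J^a_nv\in F_p$ for all $a$ and all $n>0$.*

*Proof.* Suppose that the grading is defined, and satisfies (2.4), in energies less than $N$. The spaces $C_1[N,\mu]$ and $C_2[N,\mu]$ involve $V$ only in those energies. The gradings $C_i^p=\Lambda^i\mathfrak n\otimes V^{p-i}$ on them are alternating, and $\partial\colon C_2\to C_1$ has components of degrees $0$ and $-1$ only.

Since $N>0$, the map $\partial\colon C_1[N,\mu]\to V[N,\mu]$ is onto. Lemmas 2.1 and 2.2 give an alternating grading of $V[N,\mu]$ in non-negative degrees. It is $\mathfrak g$-invariant by construction.

The inclusion $\partial C_1^p\subset C_0^p\oplus C_0^{p-1}$ is the first half of (2.4), and the second half is its adjoint. Statement 1 is the equality $C_0^{\le p}=\partial C_1^{\le p}$. If $\epsilon<0$, then $v\in F_p$ exactly when $v$ is orthogonal to $\partial C_1^{\ge p+2}$, that is, when $\partial^*v\in C_1^{\le p+1}$. This is statement 2. ∎

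The recurrence determines $F$. In particular, $F$ is stable under the antilinear involution.

**Example 2.4.** Let $\kappa<0$. Then $\epsilon(N,\mu)>0$ for all $N>0$. By (2.1), the universal vacuum module has no singular vectors of positive energy, so $V\cong U(\mathfrak n)$. The filtration $F$ is the Poincaré–Birkhoff–Witt (PBW) filtration, and $\mathrm{gr}^FV\cong S\mathfrak n$.

### 2.3 Comparison of filtrations

Let $R_p\subset V$ be spanned by the vectors obtained from $\mathbf 1$ by applying at most $p$ of the operators $J^a_{-n}$ and $L_{-n}$. The conformal vector thus has degree 1, although it is quadratic in the currents. For $\mathfrak{sl}_2$ this is the filtration considered in [4].

The filtration $R$ is the image of the PBW filtration of the enveloping vertex algebra of the semidirect product of the Virasoro and affine algebras. Hence it satisfies (I) and (II), and $\mathrm{gr}^RV$ is a commutative differential algebra generated by $\mathfrak g$ and $\omega$; see [20]. We denote derivatives by primes.

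Call an exhaustive increasing filtration $G$ of $V$ by graded subspaces *compatible* if $G_{-1}=0$, $\mathbf 1\in G_0$, $\mathfrak g[t]G_p\subset G_p$ and $\mathfrak nG_p\subset G_{p+1}$. Both $F$ and $R$ are compatible.

A *singular vector* of $\mathrm{gr}^GV$ is a non-zero homogeneous highest weight vector for $\mathfrak g$ that is killed by $t\mathfrak g[t]$. Every non-zero graded $\mathfrak g[t]$-submodule contains one in its lowest energy.

**Proposition 2.5.** *Let $\kappa>0$.*

1. *We have $R_p\subset F_p$ for all $p$.*
2. *If $G$ is compatible and all singular vectors of $\mathrm{gr}^GV$ have $\epsilon\ge0$, then $F_p\subset G_p$ for all $p$.*

*Proof.* We prove both inclusions in $V[N,\mu]$ by induction on $N$. The case $N=0$ is clear.

Suppose that $\epsilon\ge0$. Then $\mu\ne0$. Moving the currents to the left in each monomial shows that $R_p\subset\mathfrak nR_{p-1}+V^{\mathfrak g}$. Hence $R_p\cap V[N,\mu]\subset\mathfrak nR_{p-1}$, and the first inclusion follows by induction. The second follows in the same way from $F_p\cap V[N,\mu]\subset\mathfrak nF_{p-1}$.

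Suppose that $\epsilon<0$. If $v\in R_p\cap V[N,\mu]$, then $J^a_nv\in F_p$ for $n>0$ by induction, so $v\in F_p$. Next let $U=F_p\cap V[N,\mu]$. By induction, $t\mathfrak g[t]U\subset G_p$. If the least $r$ with $U\subset G_r$ were larger than $p$, the image of $U$ in $\mathrm{gr}^G_rV$ would contain a singular vector with $\epsilon<0$. ∎

## 3 Boundary admissible levels

In this section $\mathfrak g=\mathfrak{sl}_2$, with standard basis $e,h,f$, and $\kappa=2/(2m+1)$ with $m\ge1$. For highest weight $2j$,
$$\epsilon=j(j+1)-\frac{2N}{2m+1}. \tag{3.1}$$
By Proposition 2.5, we have to bound the energy of the singular vectors of $\mathrm{gr}^RV$.

Let $\mathcal A_m$ be the quotient of $\mathbb C[x,x',x'',\dots]$ by the differential ideal generated by $x^m$. Write $(q)_n=\prod_{i=1}^n(1-q^i)$, and let $\chi_n(\zeta)$ be the character of the irreducible $\mathfrak g$-module of highest weight $n$. We use three known results.

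**(a)** (Feigin–Frenkel [13].) The associated graded algebra of $\mathrm{Vir}_m$ for the PBW filtration is $\mathcal A_m$. Here $x$ is the class of the conformal vector, which we also denote by $x$.

**(b)** (Kac–Wakimoto [18].) With $\Theta=\prod_{i\ge1}(1-q^i)(1-q^i\zeta^2)(1-q^i\zeta^{-2})$,
$$\mathrm{tr}_V\,q^{L_0}\zeta^{h_0}=\Theta^{-1}\sum_{n\ge0}(-1)^nq^{(2m+1)n(n+1)/2}\chi_{2n}(\zeta). \tag{3.2}$$

**(c)** (Adamović [1].) Let $\Pi$ be generated by Heisenberg fields $\alpha,\beta$, with $\langle\alpha,\alpha\rangle=\langle\beta,\beta\rangle=0$ and $\langle\alpha,\beta\rangle=2$, and by the lattice vectors $\mathrm e^{\pm\alpha}$. Put $\nu=\frac12\beta-\frac k4\alpha$. The simple algebra $V$ embeds in $\mathrm{Vir}_m\otimes\Pi$ by
$$e\mapsto\mathrm e^\alpha,\qquad h\mapsto\beta+\tfrac k2\alpha,\qquad f\mapsto\bigl(\kappa x-\nu_{-1}^2-(k+1)\nu_{-2}\bigr)\mathrm e^{-\alpha},$$
and $\omega$ is mapped to $x+\frac12\alpha_{-1}\beta-\nu'$.

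### 3.1 Free fields

As in [9], filter $\mathrm{Vir}_m\otimes\Pi$ by giving $x,\beta,\alpha,\mathrm e^{n\alpha}$ the degrees $1,1,0,n$. Each contraction lowers the degree, so (II) holds. In the associated graded algebra put $e=\mathrm e^\alpha$ and $\gamma=\beta/(2e)$. Since $\alpha=e'/e$, this algebra is
$$\mathcal B=\mathbb C[e^{\pm1},e',e'',\dots]\otimes\mathbb C[\gamma,\gamma',\dots]\otimes\mathcal A_m .$$
The embedding (c) is filtered. It induces a homomorphism $\Phi\colon\mathrm{gr}^RV\to\mathcal B$ with
$$e\mapsto e,\qquad h\mapsto2\gamma e,\qquad f\mapsto-\gamma^2e,\qquad\omega\mapsto x+w,\qquad\text{where } w=-e\gamma'.$$

Write $a(z)=\sum_na^{(n)}z^n/n!$ for $a\in\mathcal B$. The modes $e_s$ and $h_s$ with $s\ge0$ act on $\mathcal B$ by derivations that kill $\mathcal A_m$, and
$$e_s\,e(z)=0,\qquad e_s\,\gamma(z)=-z^s,\qquad h_s\,e(z)=2z^se(z). \tag{3.3}$$

A monomial of degrees $j,n,l$ in $e,\gamma,x$ and their derivatives has filtration degree $j+l$ and weight $2j-2n$. The energies of $e,\gamma,x$ are $1,0,2$.

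Let $\mathcal R$ be the image of $\Phi$. Let $\mathrm{in}\,\mathcal R$ be the span of the terms of highest $e$-degree of its elements. It is a differential algebra with the same character as $\mathcal R$ for energy, weight and filtration degree.

**Lemma 3.1.** *The algebra $\mathrm{in}\,\mathcal R$ contains the differential algebra $\mathcal I$ generated by the elements $ex^a\phi$ with $0\le a<m$ and $\phi\in\{1,\gamma,\gamma',\gamma^2\}$.*

*Proof.* Identify $e,h,f,\omega$ with their images. Then
$$2ew=he'-eh',\quad hw=ef'-fe',\quad 2fw=fh'-hf',\quad w^2=\tfrac14h'^2+e'f',$$
and $4w^3$ is the Wronskian of $e,h,f$. So $\mathcal R$ contains $w^i$ for $i\ne1$, and it contains $ew^i$, $hw^i$, $fw^i$ for all $i\ge0$.

Since $x=\omega-w$, it contains $ex^a$, $hx^a$ and $fx^a$. It also contains $x^{a+1}+(a+1)x^aw$, because this polynomial in $\omega$ and $w$ has no term linear in $w$. Its term of highest $e$-degree is $-(a+1)ex^a\gamma'$. ∎

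### 3.2 Counting states

Put
$$H_n=\sum_{i=0}^n\frac{(q)_n\,\zeta^{n-2i}}{(q)_i(q)_{n-i}},\qquad D_j=\sum_{j\ge N_1\ge\dots\ge N_{m-1}\ge0}\frac{(q)_j\prod_rT^{N_r}q^{N_r(N_r+1)}}{(q)_{j-N_1}(q)_{N_1-N_2}\cdots(q)_{N_{m-1}}},$$
with $D_j=1$ if $m=1$. The variable $T$ records the filtration degree.

The part $\mathcal I_j$ of $\mathcal I$ of $e$-degree $j$ is spanned by the Taylor coefficients of the products
$$\prod_{i=1}^je(z_i)\,x(z_i)^{a_i}\phi_i(z_i). \tag{3.4}$$
We describe an element of the graded dual $\mathcal I_j^*$ by its values on these products. These form a tuple of polynomials in $z_1,\dots,z_j$ indexed by $(a,\phi)$. This device and the triangularity argument below go back to Feigin and Stoyanovsky [14]. Let $\Sigma_j$ be the ring of symmetric polynomials in $z_1,\dots,z_j$.

**Lemma 3.2.** *The space $\mathcal I_j^*$ contains a free $\Sigma_j$-module with a homogeneous basis of character $(qT)^jH_{2j}D_j$.*

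*Proof.* Functionals on the three tensor factors are given by their values on products of $j$ series $e(\cdot)$, of $n$ series $\gamma(\cdot)$ and of $l$ series $x(\cdot)$. These values are symmetric polynomials $s$, $P$, $Q$ in $j$, $n$, $l$ variables. The only condition is that $Q$ vanishes when $m$ of its variables coincide.

The functional $s\otimes P\otimes Q$ has energy $j+2l+\deg s+\deg P+\deg Q$. Its value on (3.4) is $s(z)P_\phi(z)Q_a(z)$, where $P_\phi$ and $Q_a$ are the values on $\prod\phi_i(z_i)$ and $\prod x(z_i)^{a_i}$. It suffices to find families of $P$ and of $Q$, with characters $\zeta^{-2j}H_{2j}$ and $D_j$, whose tuples are linearly independent over $\mathbb C(z)$. Different values of $n$, or of $l$, give tuples with disjoint supports.

*The polynomials $P$.* For $0\le n\le2j$, take a homogeneous basis of the symmetric polynomials in $n$ variables of degree at most $2j-n$ in each variable. The degrees are counted by $(q)_{2j}/\bigl((q)_n(q)_{2j-n}\bigr)$.

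Fix distinct numbers $z_i$, and suppose that a linear combination $P$ has $P_\phi(z)=0$ for all $\phi$. Let $\Delta$ be the Vandermonde determinant. The antisymmetric polynomial $\Delta P$ has degree less than $2j$ in each variable. Apply to its $n$ variables any $n$ distinct functionals among $g\mapsto g(z_i)$ and $g\mapsto g'(z_i)$.

If both functionals at $z_i$ occur, the derivative must fall on the vanishing factor of $\Delta$. By the Leibniz rule, the result is therefore a linear combination of the $P_\phi(z)$, and so it is zero. Hermite interpolation gives $\Delta P=0$.

*The polynomials $Q$.* Given $j\ge N_1\ge\dots\ge N_{m-1}\ge0$, divide $l=\sum N_r$ variables into groups $y^{(r)}$ of sizes $N_r$. Put
$$Q=\mathrm{Sym}\Bigl(g\prod_r\Delta\bigl(y^{(r)}\bigr)^2\Bigr),$$
where $g$ is symmetric in each group. There are $m-1$ groups, so $Q$ vanishes when $m$ variables coincide.

Encode $a$ by the flag of sets $Z_r=\{i:a_i\ge r\}$. In a non-zero term of $Q_a$, the group $y^{(r)}$ takes distinct values $z_i$, with $i$ in a set $Z_r'$ of size $N_r$. Each $i$ lies in exactly $a_i$ of these sets. Hence
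$$N_1+\dots+N_r\le\sum_i\min(a_i,r)=|Z_1|+\dots+|Z_r|,$$
and equality for all $r$ forces $Z_r'=Z_r$. So the matrix of the $Q_a$ is block triangular for the dominance order. In a diagonal block, $Q_a$ equals $g(z_{Z_1},\dots,z_{Z_{m-1}})$ times a non-zero factor independent of $g$.

For a fixed flag, these values of $g$ span over $\Sigma_j$ the ring of invariants of the stabilizer of the flag in the symmetric group. This ring is free over $\Sigma_j$, and the degrees of a basis are counted by the $q$-multinomial coefficient in $D_j$. Choose homogeneous polynomials $g$ that give a basis. Up to the factors just mentioned, the diagonal block is then the matrix of Galois conjugates of a basis of a separable field extension, so it is non-singular.

Finally, $2l+\deg Q=\sum_rN_r(N_r+1)+\deg g$, which gives the character $D_j$. ∎

**Lemma 3.3.** *At $T=1$, the series $\sum_{j\ge0}(qT)^jH_{2j}D_j/(q)_j$ equals (3.2).*

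*Proof.* Bailey's lemma [2], applied $m$ times to the unit Bailey pair relative to $q$, gives
$$\frac{D_j|_{T=1}}{(q)_j}=\sum_{n=0}^j\frac{(-1)^nq^{mn(n+1)+n(n-1)/2}(1-q^{2n+1})}{(q)_{j-n}(q)_{j+n+1}} .$$
The $H_n$ are the continuous $q$-Hermite polynomials. Their orthogonality relation reads $\int_{SU(2)}H_nH_{n'}\Theta=\delta_{nn'}(q)_n$. Subtracting two adjacent coefficients of $H_{2j}$ shows that the multiplicity of $\chi_{2n}$ in $H_{2j}$ is
$$\frac{(q)_{2j}\,q^{j-n}(1-q^{2n+1})}{(q)_{j-n}(q)_{j+n+1}} .$$
Therefore
$$\frac{\chi_{2n}}\Theta=\sum_{j\ge n}\frac{q^{j-n}(1-q^{2n+1})}{(q)_{j-n}(q)_{j+n+1}}H_{2j}.$$
Insert the first formula into the series and sum over $j$ using the last one. ∎

### 3.3 Singular vectors

**Theorem 3.4.** *For every $m\ge1$, the simple affine vertex algebra of $\mathfrak{sl}_2$ at level $-2+2/(2m+1)$ is graded unitary with the filtration $R$. Moreover,*
$$\sum_pT^p\,\mathrm{tr}_{V^p}\,q^{L_0}\zeta^{h_0}=\sum_{j\ge0}\frac{(qT)^jH_{2j}D_j}{(q)_j}. \tag{3.5}$$

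*Proof.* Lemmas 3.1 and 3.2 give coefficientwise inequalities
$$\sum_j\frac{(qT)^jH_{2j}D_j}{(q)_j}\le\mathrm{ch}\,\mathcal I\le\mathrm{ch}\,\mathcal R\le\mathrm{ch}\,\mathrm{gr}^RV .$$
By Lemma 3.3 they are all equalities. So $\Phi$ is injective, $\mathrm{in}\,\mathcal R=\mathcal I$, and the free module of Lemma 3.2 is all of $\mathcal I_j^*$.

Let $v\in\mathcal R$ be a singular vector of weight $2j$ and energy $N$. It is killed by all $e_s$ with $s\ge0$, so by (3.3) it does not involve $\gamma$ or its derivatives. It is therefore homogeneous of $e$-degree $j$ and belongs to $\mathcal I_j$.

On functionals with $n=0$, the transpose of $h_s$ is multiplication by $2\sum_iz_i^s$. For $s>0$ these power sums generate the augmentation ideal of $\Sigma_j$, and $h_sv=0$. Hence $v$ pairs non-trivially with one of the basis elements $1\otimes1\otimes Q$, and has the same energy.

With $N_0=j$, the $q$-multinomial coefficient has degree $\sum_rN_r(N_{r-1}-N_r)$. Thus
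$$N\le j+\sum_{r=1}^{m-1}N_r(N_{r-1}+1)\le m\,j(j+1).$$
By (3.1), $\epsilon\ge0$. Proposition 2.5 now gives $R=F$, so $R$ satisfies (III) as well as (I) and (II). ∎

**Remark 3.5.** In physics the left-hand side of (3.5) is the Macdonald index. Sums of this shape were proposed for it in [3], and we claim no novelty for Lemma 3.3.

## 4 The exceptional series

Let $\mathfrak g$ be of type $A_2,G_2,D_4,F_4,E_6,E_7$ or $E_8$, and let $k=-h^\vee/6-1$. Then $k<0<\kappa$. The remaining member $A_1$ of the series is the case $m=1$ of Theorem 3.4.

Let $e,h,f$ be the $\mathfrak{sl}_2$-triple of $\theta$, normalized so that $e_n^*=f_{-n}$. Following the idea of inverting $e$ in [9], we set
$$S_p=\{v\in V: e_{-1}^lv\in R_{p+l}\text{ for all large }l\}\supset R_p .$$
Since $(\mathrm{ad}\,e_{-1})^3=0$, any mode $J$ of a current satisfies
$$e_{-1}^lJ=\sum_{i=0}^2\binom li\bigl((\mathrm{ad}\,e_{-1})^iJ\bigr)e_{-1}^{l-i}. \tag{4.1}$$
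It follows that $\mathfrak g[t]S_p\subset S_p$ and $\mathfrak nS_p\subset S_{p+1}$. The eigenvalues of $h_0$ on $S_p$ are at most $2p$, since this holds for $R$.

### 4.1 Multiplication by the highest root vector

By (2.4), $e_{-1}=X+Y$ with $X$ of degree 1 and $Y$ of degree 0. Then $f_1=Y^\dagger-X^\dagger$, and the degree zero part of $[f_1,e_{-1}]=k-h_0$ is
$$[X^\dagger,X]-[Y^\dagger,Y]=h_0-k. \tag{4.2}$$
This is the counterpart of the quantum minimal surface equation in [15].

**Lemma 4.1.** *We have $S_p\subset F_p$ for all $p$. In particular, $S_{-1}=0$ and $S$ is compatible.*

*Proof.* Let $v\in V^r$ represent a singular vector of $\mathrm{gr}^FV$. Then $Y^\dagger v=0$ and $h_0v=\lambda v$ with $\lambda\ge0$. In the positive definite norm, (4.2) gives
$$\|Xv\|^2=\|X^\dagger v\|^2+\|Yv\|^2+(\lambda-k)\|v\|^2>0 .$$
The class of $Xv$ is again singular. Indeed, $e_{-1}$ commutes with the positive root vectors of $\mathfrak g$, and $[J^a_n,e_{-1}]$ preserves $F$ for $n>0$. So no power of $e_{-1}$ kills a singular vector of $\mathrm{gr}^FV$.

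For $r>p$, the image of $S_p\cap F_r$ in $\mathrm{gr}^F_rV$ is a graded $\mathfrak g[t]$-submodule. Each of its elements is killed by a power of $e_{-1}$, because $R_{p+l}\subset F_{p+l}$. It thus contains no singular vector, and so it vanishes. ∎

### 4.2 Arcs in the minimal orbit

Write $S^2\mathfrak g=E_{2\theta}\oplus\mathbb C\Omega\oplus W$, where $E_{2\theta}$ is irreducible of highest weight $2\theta$ and $\Omega=J^aJ^a$. By a theorem of Kostant, $\mathbb C\Omega\oplus W$ generates the ideal of the closure of the minimal nilpotent orbit $O\subset\mathfrak g\cong\mathfrak g^*$. At our level, the map $S^2\mathfrak g\to V[2]$ given by symmetrized products of the $J^a_{-1}$ vanishes on $W$. See [6] for both facts, and [8] for the second.

**Lemma 4.2.** *Let $U=\{\xi\in O:(e|\xi)\ne0\}$. The differential algebra $(\mathrm{gr}^RV)[e^{-1}]$ is a $\mathfrak g[t]$-equivariant quotient of the ring of functions on the arc space of $U$.*

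*Proof.* The equations of $\overline O$ hold in $\mathrm{gr}^RV$, since $W$ maps to zero and $\Omega$ maps to $2\kappa\omega\in R_1$. It remains to show that $e\omega$ is a differential polynomial in the currents.

Put $c=2(h^\vee+1)/\dim\mathfrak g$, so that $c<2$. For $\xi\in\mathfrak g$, consider the endomorphism
$$\Psi(\xi)=(\mathrm{ad}\,\xi)^2+2(\xi|\cdot)\,\xi-c\,(\xi|\xi)\,\mathrm{id}.$$
It is equivariant and traceless, and it vanishes at $\xi=e$. So its matrix entries lie in $W$. Since $\Psi(\xi)\xi=(2-c)(\xi|\xi)\xi$, we get $e\Omega\in\mathfrak gW$ in $S^3\mathfrak g$. Hence $e_{-1}\omega$ is a linear combination of monomials with at most two currents. ∎

**Lemma 4.3.** *A singular vector of $\mathrm{gr}^S_pV$ has energy $p$ and weight $p\theta$.*

*Proof.* Lift it to a highest weight vector $v\in S_p$. For $n>0$ we have $J^a_nv\in S_{p-1}$, and $[e_{-1},J^a_n]$ preserves $R$. By (4.1), $J^a_ne_{-1}^lv\in R_{p+l-1}$ for large $l$. So the class $u$ of $e_{-1}^lv$ in $\mathrm{gr}^R_{p+l}V$ is killed by $t\mathfrak g[t]$ and by the positive root vectors. It remains non-zero after $e$ is inverted, because $v\notin S_{p-1}$.

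The variety $U$ is the cone over the open Bruhat cell of $\mathbb P(O)$, and is the orbit of $f$ under the Borel subgroup. The Iwahori group therefore acts transitively on each jet space of $U$, and each orbit of its pro-unipotent radical meets the set $\mathbb C^\times f$ of constant jets.

By transitivity, the ring of functions on the arc space has no non-zero proper invariant ideal. So the quotient map of Lemma 4.2 is an isomorphism. An invariant of the pro-unipotent radical is determined by its restriction to $\mathbb C^\times f$, and hence is a Laurent polynomial in $e$. Thus $u$ is a multiple of $e^{p+l}$ in the localization. ∎

**Theorem 4.4.** *For $\mathfrak g$ of type $A_2,G_2,D_4,F_4,E_6,E_7$ or $E_8$, the simple affine vertex algebra at level $-h^\vee/6-1$ is graded unitary with the filtration $S$.*

*Proof.* We have $\epsilon(p,p\theta)=p(p-1-k)\ge0$. Proposition 2.5 and Lemmas 4.1 and 4.3 give $S=F$, which proves (III).

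The eigenvalues of $h_0$ on $S_0$ are not positive, so $S_0$ is a trivial $\mathfrak g$-module. For $v\in S_0$ and $n>0$, the equivariant map $\mathfrak g\to S_0$, $J\mapsto J_nv$, must vanish. Since $V$ is simple, $v\in\mathbb C\mathbf 1$. The rest of (I) follows from $R_p\subset S_p$.

We prove (II) by induction on the energy of the product. Fix $n$. Let $E$ be the span of the $a_{(n)}b$ with $a\in S_p$ and $b\in S_q$ of given energies; it is a $\mathfrak g$-module. Put $r=p+q$ if $n<0$, and $r=p+q-1$ otherwise. For $J\in\mathfrak g$ and $s>0$,
$$J_s\bigl(a_{(n)}b\bigr)=a_{(n)}J_sb+\sum_{i=0}^s\binom si(J_ia)_{(n+s-i)}b,$$
and this lies in $S_r$ by induction.

Suppose that the least $r'$ with $E\subset S_{r'}$ exceeds $r$. Then the image of $E$ in $\mathrm{gr}^S_{r'}V$ contains a singular vector. By Lemma 4.3, $2r'$ is an eigenvalue of $h_0$ on $E$, so $r'\le p+q$. This forces $n\ge0$ and $r'=p+q$. Moreover, $a_{(n)}b\ne0$ for some $a$ and $b$ with eigenvalues $2p$ and $2q$.

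For such $a$ and any $s\ge0$, the vector $e_sa\in S_p$ has eigenvalue $2p+2$ and so vanishes. Thus the modes of $a$ commute with those of $e$. For large $l$, the vector $e_{-1}^lb\in R_{q+l}$ has eigenvalue $2(q+l)$, so it is obtained from $\mathbf 1$ by modes of $e$ alone. Since $a_{(n)}\mathbf 1=0$, we get
$$e_{-1}^l\,a_{(n)}b=a_{(n)}e_{-1}^lb=0 .$$
Hence $a_{(n)}b\in S_{-1}=0$, a contradiction. ∎

## 5 Relation to Virasoro minimal models

We obtain $\mathrm{Vir}_{m+1}$ as a space of $\mathfrak g[t]$-invariants. Such a space is in general not a sum of homogeneous pieces of the ambient grading, so (III) does not simply restrict to it. We embed it instead in a semi-infinite complex and use the Kähler identities of that complex. These go back to [16], and were applied to graded unitarity in [7].

**Proposition 5.1.** *Let $M$ be a module of real level $\ell>-h^\vee$ over the affine algebra, graded by non-negative integer energies with finite-dimensional pieces. Suppose that $M$ has a hermitian product for which these pieces are orthogonal and $(J^a_n)^*=J^a_{-n}$. Suppose also that each piece has a $\mathfrak g$-invariant alternating grading, and that (2.4) holds. Then the filtration induced on $M^{\mathfrak g[t]}$ is alternating.*

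*Proof.* Let $V'=V_{-\ell-2h^\vee}$, graded as in Example 2.4. Let $\Lambda$ be the Fock space of fermions $\eta^a_n,\pi^a_n$, $n\ne0$, whose only non-zero anticommutators are $\{\pi^a_m,\eta^b_n\}=\delta^{ab}\delta_{m+n,0}$. Modes with $n>0$ kill the vacuum.

Give $\Lambda$ the product with $(\pi^a_n)^*=n\eta^a_{-n}$ in which the vacuum has norm 1. Its grading by the number of $\pi$'s is alternating. The ghost number is the number of $\eta$'s minus the number of $\pi$'s.

On $\mathcal C=(M\otimes V'\otimes\Lambda)^{\mathfrak g}$, with its total alternating grading, put
$$d=\sum_n\eta^a_{-n}J^a_n-\frac{\mathrm i}2\sum_{m,n}f^{abc}\eta^a_{-m}\eta^b_{-n}\pi^c_{m+n}.$$
Here $J$ acts on $M\otimes V'$, and terms containing a zero mode are omitted. This is the relative semi-infinite complex. Since $M\otimes V'$ has level $-2h^\vee$, we have $d^2=0$ [16]. We work at fixed energy, where $\mathcal C$ is finite-dimensional.

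*Harmonic vectors.* Let $K=\sum_{n>0}\frac1n\pi^a_{-n}\pi^a_n$, so that $[K,\eta^a_{-n}]=\frac1n\pi^a_{-n}$ for all $n\ne0$. Both $d^*$ and $[d,K]$ are equal to
$$\sum_n\frac1n\pi^a_nJ^a_{-n}-\frac{\mathrm i}2\sum_{m,n}\Bigl(\frac1m+\frac1n\Bigr)f^{abc}\eta^a_{-m-n}\pi^b_m\pi^c_n .$$
Hence $dd^*+d^*d=[d^2,K]=0$.

By (2.4), $d=A+B$ with $A$ of degree 0 and $B$ of degree $-1$. In particular $A^2=0$. The degree zero part of the last identity is
$$AA^\dagger+A^\dagger A=BB^\dagger+B^\dagger B .$$
Let $\mathcal H$ be the kernel of this operator. It is graded, and it is killed by $A$, $B$ and their adjoints. Its orthogonal complement is a graded subspace and a subcomplex, on which $A$ is acyclic. So the orthogonal projection $P$ onto $\mathcal H$ induces isomorphisms
$$H(F_p\mathcal C,d)\cong F_p\mathcal H. \tag{5.1}$$

*Comparison with the invariants.* Let $E$ be the energy carried by $V'$ and the $\pi$'s together. No term of $d$ increases $E$. The vectors with $E=0$ form the relative cochain complex $\mathcal C'$ of $(\mathfrak g[t],\mathfrak g)$ with coefficients in $M$.

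The part of $A$ that preserves $E$ has two terms. One acts only on $M$ and the $\eta$'s. By Example 2.4, the other is the Koszul differential on the factor $S\mathfrak n\otimes\Lambda^\bullet\mathfrak n$ formed by $V'$ and the $\pi$'s. For $E>0$ the Koszul differential has a $\mathfrak g$-equivariant contracting homotopy, which anticommutes with the first term.

Therefore $A$ is acyclic on $\mathcal C/\mathcal C'$, and each inclusion $F_p\mathcal C'\subset F_p\mathcal C$ is a quasi-isomorphism. In ghost number zero, (5.1) now says that $P$ maps $F_p\cap M^{\mathfrak g[t]}$ isomorphically onto the ghost number zero part of $F_p\mathcal H$.

*The products.* Regard $v,w\in M^{\mathfrak g[t]}$ as elements of $\mathcal C$. They are killed by $d$ and $K$, hence by $d^*$. The vectors $v-Pv$ and $w-Pw$ are $d$-exact, so
$$(v,w)=(Pv,w)=(Pv,Pw).$$
Thus $P$ identifies $M^{\mathfrak g[t]}$, with its filtration and product, with a graded subspace of $\mathcal C$. ∎

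We need two more known results, both for $\mathfrak g=\mathfrak{sl}_2$.

**(d)** (Coset construction [5, 18].) For $k=-2+2/(2m+1)$, the vertex algebra $(V_k\otimes V_1)^{\mathfrak g[t]}$ is $\mathrm{Vir}_{m+1}$. Its conformal vector is the total conformal vector minus the diagonal Sugawara vector, that is,
$$\tilde\omega=\frac1{\kappa+1}\bigl(\omega\otimes\mathbf 1-J^a\otimes J^a+k\,\mathbf 1\otimes\omega\bigr).$$

**(e)** (Principal subspaces [10, 14].) For an integer $r\ge0$, the map $x\mapsto f$ identifies $\mathcal A_{r+1}$ with the vertex subalgebra of $V_r$ generated by $f$.

**Theorem 5.2.** *For every $m\ge1$, the Virasoro minimal model $\mathrm{Vir}_{m+1}$ of type $(2,2m+3)$ is graded unitary. The space $F_p$ is spanned by the vectors $L_{-n_1}\cdots L_{-n_r}\mathbf 1$ with $r\le p$.*

*Proof.* Properties (I) and (II) hold for this PBW filtration, so only (III) needs proof.

Let $M=V_k\otimes V_1$ as in (d). The product on $V_1$ is positive definite, and we place $V_1$ in degree 0. By Theorem 3.4, the filtration of $M$ is $R_p\otimes V_1$. By Proposition 5.1, it induces an alternating filtration on $\mathrm{Vir}_{m+1}$. The restricted product is the invariant one, since the modes of $\tilde\omega$ satisfy $\tilde L_n^*=\tilde L_{-n}$.

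It remains to show that the induced filtration is the PBW filtration. Since $\tilde\omega\in R_1\otimes V_1$, the inclusion is filtered. By (a), it gives a homomorphism of vertex algebras
$$\mathcal A_{m+1}\to\mathrm{gr}^RV_k\otimes V_1,\qquad(\kappa+1)x\mapsto\omega\otimes\mathbf 1-J^a\otimes J^a .$$
The two filtrations agree if this map is injective.

Compose it with $\Phi$, and then with the homomorphism of differential algebras $\mathcal B\to\mathcal A_m$ given by $e\mapsto-1$, $\gamma\mapsto0$, $x\mapsto x$. The composite sends $(\kappa+1)x$ to $x\otimes\mathbf 1+1\otimes f$. By (e), this is the diagonal vector $f$ in $V_{m-1}\otimes V_1$. The diagonal currents generate $V_m$, so a second application of (e) shows that the composite is injective. ∎

**Example 5.3.** The Lee–Yang model $\mathrm{Vir}_2$ has central charge $-22/5$. In energy 6 it has the basis $L_{-6}\mathbf 1$, $L_{-4}L_{-2}\mathbf 1$, with Gram matrix
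$$\begin{pmatrix}-77&-22\\-22&66/5\end{pmatrix}.$$
Orthogonalization gives the square norms $-77$ in degree 1 and $682/35$ in degree 2.

## 6 Conclusion and outlook

The sign condition (III) can be met at every real non-critical level, by Theorem 2.3. The special levels enter only when the resulting filtration is identified and shown to respect the operator product. Theorem 4.4 includes $G_2$ and $F_4$, for which no four-dimensional theory is known. Graded unitarity of these vertex algebras therefore cannot be used to exclude such theories.

We have not treated boundary admissible levels in higher rank, apart from those occurring in Theorem 4.4. In particular, the $\mathfrak{sl}_3$ family of [4] is settled here only at $k=-3/2$. In general one expects the higher Casimir vectors to have lowered degree, as $\omega$ does, and the main missing step is the bound on singular vectors required by Proposition 2.5. Proposition 5.1 and the coset theorem of [5] would then offer a route to principal $W$-algebras. We also leave open whether $S=R$ in the exceptional series.
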